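\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\newtheorem*{queM}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\numberwithin{equation}{section}

\begin{document}

\title[The proportion of redundant Sylow $p$-subgroups]{On the proportion of redundant Sylow $p$-subgroups\\ in finite groups}
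\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that the $p$-elements of a finite group can be covered without using all of its Sylow $p$-subgroups. Can a fixed positive proportion of these subgroups then be discarded? We show that this question of Mar\'oti, Mart\'{\i}nez and Moret\'o has a negative answer. For $p=2$ and $p=3$ it fails even among groups with bounded composition factors and bounded length. For such groups the answer is positive at every other prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $p$ be a prime. By Sylow's theorem, the set $G_p$ of $p$-elements of $G$ is the union of the $\nu_p(G)$ Sylow $p$-subgroups of $G$. Mar\'oti, Mart\'{\i}nez and Moret\'o \cite{mmm} asked how many of these subgroups are really needed. In their terminology, $G$ has a \emph{redundant} Sylow $p$-subgroup if fewer than $\nu_p(G)$ suffice. They observed that this fails exactly when some $p$-element lies in only one Sylow $p$-subgroup. Such elements are now called picky, and they have since acquired a role in local representation theory (see \cite{mor}).

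Thus either every Sylow $p$-subgroup is needed, or every $p$-element is covered several times over. It is natural to expect a gap between these two situations. The following is Question 8.6 of \cite{mmm}.

\begin{queM}
Does every prime $p$ admit a constant $c<1$ such that, in each finite group $G$ with a redundant Sylow $p$-subgroup, at most $c\nu_p(G)$ Sylow $p$-subgroups are enough to cover $G_p$?
\end{queM}

Sambale \cite{sam} showed that every non-cyclic $p$-group occurs as a redundant Sylow subgroup, and he settled Questions 8.7 and 8.8 of \cite{mmm}. In his examples a small proportion of the Sylow subgroups already covers $G_p$, and he noted that this supports a positive answer to the question above. As far as we know, the question has remained open. Our main result is that the answer is no, even if every $p$-element is required to lie in many Sylow subgroups.

\begin{thmA}
Let $p\in\{2,3\}$, let $\varepsilon>0$ and let $\lambda$ be a positive integer. There exists a finite group $G$ such that every $p$-element of $G$ lies in at least $\lambda$ Sylow $p$-subgroups, but every covering of $G_p$ by Sylow $p$-subgroups has more than $(1-\varepsilon)\nu_p(G)$ members. Moreover, $G$ can be chosen as follows.
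\begin{itemize}
\item If $p=2$, then $G$ has an elementary abelian normal $3$-subgroup whose quotient is a $2$-group.
\item If $p=3$, then $G$ has normal subgroups $V\leq N$ such that $V$ is an elementary abelian $109$-group, $N/V$ is a direct power of $\PSL(2,27)$ and $G/N$ is a $3$-group.
\end{itemize}
\end{thmA}

In these groups, giving the weight $1/\lambda$ to every Sylow subgroup produces a fractional covering of total weight $\nu_p(G)/\lambda$. So Theorem A cannot be proved just by counting $p$-elements.

The groups in Theorem A have a bounded number of layers, built from simple groups of bounded order. Our second result shows that counterexamples of this kind exist only for the primes $2$ and $3$. It also explains the appearance of $\PSL(2,27)$.

\begin{thmB}
Let $p$ be an odd prime and let $G$ be a finite group with a redundant Sylow $p$-subgroup. If $p=3$, assume that $G$ has no composition factor $\PSL(2,3^{3^a})$ with $a\geq1$. Suppose that $G$ has a normal series in which $r$ factors are direct products of simple groups of order at most $m$, and the remaining factors are $p$-groups. Then $G_p$ can be covered by at most $(1-m^{-2r})\nu_p(G)$ Sylow $p$-subgroups.
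\end{thmB}

Simple groups are allowed to be cyclic here. Together, Theorems A and B say that a constant $c<1$ depending only on $p$, $m$ and $r$ exists for all $m$ and $r$ if and only if $p\geq5$. We do not know whether the dependence on $m$ and $r$ can be removed for these primes. Theorem B uses the classification of finite simple groups through a theorem of Guralnick, Malle and Navarro \cite{gmn}. Theorem A does not use it.

Theorem A is a Ramsey-type statement: every dense set of Sylow subgroups contains all the Sylow subgroups through some $p$-element. For $p=2$ it comes down to the following form of Roth's theorem, which may be of interest in its own right.

\begin{thmC}
Let $\varepsilon>0$ and let $n=2^k$ with $k$ sufficiently large. Index the coordinates of $\F_9^n$ by $0,\dots,n-1$. Every subset of $\F_9^n$ of density at least $\varepsilon$ contains vectors $v-w$, $v$, $v+w$ such that the support of $w$ is exactly a dyadic interval $\{a2^j,\dots,(a+1)2^j-1\}$.
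\end{thmC}

This is false over $\F_3$, as the vectors of Hamming weight divisible by $3$ show. Progressions with restricted differences were studied by Bhangale, Khot and Minzer \cite{bkm} and by Bhangale, Khot, Liu and Minzer \cite{csp6}. In those results the difference may vanish in any coordinate, whereas here its support is prescribed. Our proof rests on the deep inverse theorems of \cite{csp6,csp7}. We combine them with an average over intervals of many different lengths, since no single length is enough.

Section 2 reduces Theorem A to a combinatorial problem by means of wreath products. Section 3 contains the analytic part of the argument. We prove Theorem C and construct the examples for $p=2$ in Section 4, and we complete the proof of Theorem A in Section 5. Theorem B is proved in Section 6. In Section 7 we give a bound valid for all groups and state two open questions.

\section{A wreath product construction}

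For $x\in G_p$, let $\Syl_p(G,x)$ be the set of Sylow $p$-subgroups of $G$ that contain $x$. We call a set $\mathcal A\subseteq\Syl_p(G)$ \emph{removable} if the Sylow $p$-subgroups outside $\mathcal A$ cover $G_p$. Equivalently, $\mathcal A$ contains none of the sets $\Syl_p(G,x)$. Let $\rho_p(G)$ be the largest value of $|\mathcal A|/\nu_p(G)$ for a removable set $\mathcal A$. A smallest covering of $G_p$ has $(1-\rho_p(G))\nu_p(G)$ members, and $G$ has a redundant Sylow $p$-subgroup if and only if $\rho_p(G)>0$.

\begin{lem}\label{product}
For finite groups $G$ and $H$ we have $\rho_p(G\times H)\leq|H|\rho_p(G)+\rho_p(H)$.
\end{lem}

\begin{proof}
Identify $\Syl_p(G\times H)$ with $\Syl_p(G)\times\Syl_p(H)$, so that the subgroups containing $(x,y)$ form the set $\Syl_p(G,x)\times\Syl_p(H,y)$. Let $\mathcal A$ be removable. For each $y\in H_p$, the subgroups $Q$ with $\{Q\}\times\Syl_p(H,y)\subseteq\mathcal A$ form a removable subset of $\Syl_p(G)$. The union of these subsets has density at most $|H|\rho_p(G)$. For any $Q$ outside this union, the set $\{Q'\mid (Q,Q')\in\mathcal A\}$ is removable in $H$.
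\end{proof}

Let $n=p^k$ and $I=\{0,\dots,n-1\}$. A \emph{block of level $j$}, where $0\leq j\leq k$, is one of the $p^{k-j}$ subsets of $I$ of the form $\{ap^j,\dots,(a+1)p^j-1\}$. Let $W=C_p\wr\dots\wr C_p$ be a Sylow $p$-subgroup of the symmetric group on $I$ that permutes the blocks. For each block $B$, the group $W$ contains an element that is a single cycle on $B$ and fixes every other point.

Let $Y$ be a finite set and let $R\subseteq Y^e$. A tuple $(y_1,\dots,y_e)$ of points of $Y^n$ is an \emph{$R$-line} if there is a block $B$ such that
$$(y_{1,i},\dots,y_{e,i})\in R\ \text{ for } i\in B,\qquad y_{1,i}=\dots=y_{e,i}\ \text{ for } i\notin B.$$
We write $\alpha_k(R)$ for the largest density of a subset of $Y^n$ that contains no $R$-line.

The next result realizes $R$-lines as sets $\Syl_p(G,x)$. As in \cite{sam}, an extra one-dimensional module is used to get rid of picky elements.

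\begin{prop}\label{wreath}
Let $H$ be a finite group acting transitively on a set $X=Y\times M$, with Sylow $p$-subgroups as point stabilizers. Let $R\subseteq Y^e$ and let $\psi:H\to\Z/p\Z$ be a homomorphism. Assume the following.
\begin{enumerate}[\rm(a)]
\item Some $z\in H$ has exactly one fixed point.
\item Every element of $H$ with exactly one fixed point lies in $\ker\psi$.
\item There is $s\in H\setminus\ker\psi$ with fixed point set $\{x_1,\dots,x_e\}$ such that, for all $(y_1,\dots,y_e)\in R$ and $v\in M$, some $h\in H$ satisfies $hx_t=(y_t,v)$ for $t=1,\dots,e$.
\end{enumerate}
Let $q\equiv1\pmod p$ be a prime and let $\omega\in\F_q^\times$ have order $p$. Let $g=(h_i)_{i\in I}\tau\in H\wr W$ act on $\F_q$ as multiplication by $\chi(g)=\omega^{\sum_i\psi(h_i)}$, and put $G=\F_q\rtimes(H\wr W)$. Then
$$0<\rho_p(G)\leq\alpha_k(R).$$
\end{prop}

\begin{proof}
The group $G$ acts transitively on $\Omega=X^n\times\F_q$, by the product action on $X^n$ and by affine maps on $\F_q$. Let $x_0$ be the fixed point of $z$. The stabilizer of $(x_0,\dots,x_0;0)$ is $P=H_{x_0}\wr W$, which is a Sylow $p$-subgroup of $G$. It contains $(z,\dots,z)$. It also contains an element outside $\ker\chi$, because a conjugate of $s$ fixes $x_0$. Hence $P$ fixes no other point of $\Omega$. We may therefore identify $\Omega$ with $\Syl_p(G)$, and then $\Syl_p(G,g)$ is the set of fixed points of $g$.

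Let $g=(h_i)\tau\in P$. If $\chi(g)=1$, then $g$ fixes the $q$ points $(x_0,\dots,x_0;c)$. Otherwise the product of the $h_i$ around some cycle of $\tau$ lies outside $\ker\psi$. This product fixes $x_0$, so it has at least two fixed points by (b). The number of fixed points of $g$ on $X^n$ is the product of the numbers of fixed points of all the cycle products, and these are positive. So in both cases $g$ lies in at least two Sylow $p$-subgroups. This proves that $\rho_p(G)>0$.

Now let $B$ be a block, and let $\tau\in W$ be a cycle on $B$ that fixes all other points. Put $h_i=z$ for $i\notin B$, put $h_i=s$ for one $i\in B$, and put $h_i=1$ for the other $i\in B$. Then $g=(h_i)\tau$ satisfies $\chi(g)=\omega^{\psi(s)}\neq1$. It has exactly $e$ fixed points on $\Omega$, and in particular it is a $p$-element. The $t$-th fixed point has entry $x_t$ on $B$, entry $x_0$ outside $B$, and last coordinate $0$.

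Write $\Omega=Y^n\times M^n\times\F_q$. Conjugating $g$ by elements of $\F_q\rtimes H^n$ and using (c), we see that for every $R$-line $(y_1,\dots,y_e)$ and every $(v,c)\in M^n\times\F_q$, the set $\{(y_t,v,c)\mid 1\leq t\leq e\}$ is the fixed point set of a $p$-element. Thus a removable set has density at most $\alpha_k(R)$ in each slice $Y^n\times\{(v,c)\}$.
\end{proof}

\section{A comparison theorem}

To prove that $\alpha_k(R)\to0$, we will compare the number of $R$-lines in a set with the number of lines for a larger relation, which is easier to estimate.

We begin with some notation (see \cite[Chapter 8]{od}). The set $Y^n$ carries the uniform probability measure, and $\|\cdot\|$ is the $L^2$-norm. A complex function $f$ is called \emph{bounded} if $|f|\leq1$. Let $\E_i$ be the operator that averages over the $i$-th coordinate, and let $\E_J=\prod_{i\in J}\E_i$. Every function $f$ on $Y^n$ has the orthogonal decomposition $f=\sum_Jf_J$, where
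$$f_J=\prod_{i\in J}(1-\E_i)\prod_{i\notin J}\E_i\,f.$$
Its \emph{degree} is the largest $|J|$ with $f_J\neq0$. We put
$$Tf=\prod_i\frac{1+\E_i}{2}\,f=\sum_J2^{-|J|}f_J$$
and
\begin{equation}\label{inf}
\Inf(f)=\sum_J|J|\,\|f_J\|^2=\frac12\sum_i\E|f(y)-f(y^{(i)})|^2,
\end{equation}
where $y^{(i)}$ is obtained from $y$ by choosing the $i$-th coordinate afresh. If $g$ is bounded, then $Tg$ is bounded and $\Inf(Tg)\leq1$.

Let $\TT$ be the unit circle. A \emph{product function} is a function $\pi(y)=\prod_i\pi_i(y_i)$ with $\pi_i:Y\to\TT$. We call a function \emph{structured} if it has the form $\pi\cdot Tg$, with $\pi$ a product function and $g$ bounded. Structured functions are bounded. They remain structured under complex conjugation, and also when some of the coordinates are fixed.

All distributions on $Y^e$ in this section take rational values and have uniform marginals on each of the $e$ factors. A distribution $\mu$ is \emph{pairwise connected} if the support of each of its two-factor marginals is a connected bipartite graph. It has an \emph{abelian embedding} if there are maps $\sigma_1,\dots,\sigma_e$ from $Y$ to an abelian group, not all constant, such that $\sum_t\sigma_t(y_t)=0$ on $\supp\mu$. The following combines \cite[Theorem 1]{csp6} and \cite[Theorem 3]{csp7}.

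\begin{thm}[Bhangale, Khot, Liu and Minzer]\label{bklm}
Let $\mu$ be a pairwise connected distribution on $Y^e$. Assume that $e=3$, or that the marginal of $\mu$ on the first $e-1$ factors has no abelian embedding. For every $\varepsilon>0$ there are $d$ and $\delta>0$ such that the following holds for all sufficiently large $n$. If $f_1,\dots,f_e$ are bounded functions on $Y^n$ with
\begin{equation}\label{corr}
\bigl|\E_{(y_1,\dots,y_e)\sim\mu^{\otimes n}}\,f_1(y_1)\cdots f_e(y_e)\bigr|\geq\varepsilon,
\end{equation}
then $|\langle f_1,L\pi\rangle|\geq\delta$ for some product function $\pi$ and some $L$ of degree at most $d$ with $\|L\|\leq1$.
\end{thm}

We say that $\mu$ has the \emph{inverse property} if for every $\varepsilon>0$ there is $\delta>0$ such that, for all $n$, all bounded $f_1,\dots,f_e$ satisfying \eqref{corr} and all $t$, there is a structured function $S$ with $|\E(f_tS)|\geq\delta$. The uniform distribution on $Y^e$ has this property, with $S=1$.

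\begin{cor}\label{inverse}
If $\mu$ satisfies the hypotheses of Theorem \ref{bklm} for every ordering of the $e$ factors, then $\mu$ has the inverse property.
\end{cor}

\begin{proof}
We may assume that $t=1$. After adjusting $d$ and $\delta$, the conclusion of Theorem \ref{bklm} holds for all $n$. Indeed, \eqref{corr} implies $\|f_1\|\geq\varepsilon$, so for the finitely many excluded values of $n$ we can take $L=f_1$ and $\pi=1$. Put $g=f_1\overline\pi$. Then $\sum_{|J|\leq d}\|g_J\|^2\geq\delta^2$, and $S=\overline\pi\cdot T\overline g$ satisfies $\E(f_1S)=\langle g,Tg\rangle\geq2^{-d}\delta^2$.
\end{proof}

From now on $n=p^k$. For a block $B$, put
$$\Lambda^\mu_B(f_1,\dots,f_e)=\E\,f_1(y_1)\cdots f_e(y_e),$$
where the tuples $(y_{1,i},\dots,y_{e,i})$ are chosen independently for $i\in I$: according to $\mu$ if $i\in B$, and uniformly from the diagonal $\Delta=\{(y,\dots,y)\mid y\in Y\}$ if $i\notin B$. Note that each $y_t$ is uniformly distributed in $Y^n$. Given a second distribution $\mu'$, put
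$$\Theta_B=\Lambda_B^\mu-\Lambda_B^{\mu'},\qquad \Psi_k=\sum_{j=0}^{k-1}\ p^{j-k}\!\!\sum_{B\text{ of level }j}\Theta_B.$$
For bounded functions we trivially have $|\Psi_k|\leq2k$. The aim of this section is to improve this to $o(k)$.

\begin{thm}\label{compare}
Let $\mu$ and $\mu'$ be distributions on $Y^e$ with the inverse property, and suppose that $\supp\mu\subseteq\supp\mu'$. Assume the following.
\begin{itemize}
\item[$(*)$] If $\pi_1,\dots,\pi_e:Y\to\TT$ and the function $\Phi(y_1,\dots,y_e)=\prod_t\pi_t(y_t)$ is constant on $\supp\mu$ and constant on $\Delta$, possibly with different values, then $\Phi$ is constant on $\supp\mu'$.
\end{itemize}
Then for every $\varepsilon>0$ and all sufficiently large $k$, all bounded functions $f_1,\dots,f_e$ on $Y^n$ satisfy $|\Psi_k(f_1,\dots,f_e)|<\varepsilon k$.
\end{thm}

We keep these hypotheses in the next three lemmas. Implied constants depend only on $p$, $\mu$ and $\mu'$. The first lemma is a quantitative form of $(*)$.

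\begin{lem}\label{one}
There is a constant $K\geq1$ with the following property. Let $\pi_1,\dots,\pi_e:Y\to\TT$ be arbitrary and let $\Phi=\prod_t\pi_t(y_t)$. Let $a$, $a'$ and $b$ be the means of $\Phi$ with respect to $\mu$, $\mu'$ and the uniform distribution on $\Delta$. Put $u=1-|a|^2$, $u'=1-|a'|^2$ and $w=1-|b|^2$. Then
$$u\leq Ku'\qquad\text{and}\qquad|a-a'|\leq K(u+w).$$
\end{lem}

\begin{proof}
We have $2u=\sum_{y,y'\in Y^e}\mu(y)\mu(y')|\Phi(y)-\Phi(y')|^2$, and similarly for $u'$ and $w$. As $\supp\mu\subseteq\supp\mu'$, this gives the first inequality. With $\eta=(u+w)^{1/2}$, it also gives
\begin{equation}\label{close}
\Phi(y)/\Phi(y')=1+O(\eta)
\end{equation}
whenever $y$ and $y'$ both lie in $\supp\mu$ or both lie in $\Delta$.

Let $A$ be the free abelian group on $\{1,\dots,e\}\times Y$, and write $[y]=\sum_t(t,y_t)\in A$ for $y\in Y^e$. A tuple $(\pi_1,\dots,\pi_e)$ is the same thing as a homomorphism $A\to\TT$, and $\Phi(y)$ is its value at $[y]$. Let $A_0$ be the subgroup generated by the differences $[y]-[y']$ for the pairs just considered. The characters of $A/A_0$ separate points, so $(*)$ says that $[y]-[y']\in A_0$ for all $y,y'\in\supp\mu'$. Fixing an expression for each of these differences in terms of the generators of $A_0$, we find that \eqref{close} holds for all $y,y'\in\supp\mu'$.

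On $\supp\mu'$ we can therefore write $\Phi=\zeta\exp(\sqrt{-1}\,\theta)$, where $\zeta\in\TT$ is constant and $\theta=O(\eta)$ is real. Then
$$a-a'=\zeta\sqrt{-1}\,(\E_\mu\theta-\E_{\mu'}\theta)+O(\eta^2).$$
Let $l$ be a common denominator of the values of $\mu$ and $\mu'$. Since the two distributions have the same marginals, $\sum_yl\mu(y)[y]=\sum_yl\mu'(y)[y]$ in $A$. Hence $l(\E_\mu\theta-\E_{\mu'}\theta)\in2\pi\Z$. This number is $O(\eta)$, so it vanishes if $\eta$ is below a suitable positive constant, and then $a-a'=O(\eta^2)$. For larger $\eta$ the same estimate follows from $|a-a'|\leq2$.
\end{proof}

\begin{lem}\label{structured}
If $S_1,\dots,S_e$ are structured, then $\Psi_k(S_1,\dots,S_e)=O(1)$.
\end{lem}

\begin{proof}
Write $S_t(y)=g_t(y)\prod_i\pi_{t,i}(y_i)$, where $g_t$ is bounded and $\Inf(g_t)\leq1$. Let $a_i,a_i',u_i,u_i',w_i$ be the numbers attached to $(\pi_{1,i},\dots,\pi_{e,i})$ in Lemma \ref{one}. For $J\subseteq I$, put $u(J)=\sum_{i\in J}u_i$ and $w(J)=\sum_{i\in J}w_i$.

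We have $\|g_t-\E_Bg_t\|^2=\sum_{J\cap B\neq\varnothing}\|(g_t)_J\|^2$, and $J$ meets at most $|J|$ blocks of any given level. So the average of $\|g_t-\E_Bg_t\|$ over the blocks of level $j$ is at most $p^{(j-k)/2}$. Consequently, replacing every $g_t$ by $\E_Bg_t$ in the term $\Theta_B$, for all $B$, changes $\Psi_k$ by $O(1)$. After this replacement the term factors as $\beta_B\gamma_B$, where
$$\gamma_B=\prod_{i\in B}a_i-\prod_{i\in B}a_i',\qquad \beta_B=\E(h\Pi),$$
with $h=\prod_t\E_Bg_t$ and $\Pi(y)=\prod_{i\notin B}\prod_t\pi_{t,i}(y_i)$.

We first estimate $\beta_B$. Clearly $|\beta_B|\leq1$. The two formulas in \eqref{inf} give $\Inf(h)\leq e\sum_t\Inf(\E_Bg_t)\leq e^2$. For $J\subseteq I\setminus B$ we have
$$\|\Pi_J\|^2=\prod_{i\in J}w_i\prod_{i\notin B\cup J}(1-w_i),$$
and the other components of $\Pi$ vanish. If $w(I\setminus B)>0$, it follows that
$$\sum_J\frac{\|\Pi_J\|^2}{1+|J|}=\int_0^1\prod_{i\notin B}(1-xw_i)\,dx\leq\int_0^1\exp(-x\,w(I\setminus B))\,dx\leq\frac1{w(I\setminus B)}.$$
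Since $\sum_J(1+|J|)\|h_J\|^2\leq1+e^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{beta}
|\beta_B|^2\,w(I\setminus B)\leq1+e^2.
\end{equation}

Next, Lemma \ref{one} gives the two bounds
$$|\gamma_B|\leq K(u(B)+w(B))\qquad\text{and}\qquad|\gamma_B|\leq2\exp\Bigl(-\frac{u(B)}{2K}\Bigr).$$
We use the first when $u(B)$ and $w(B)$ are both less than $1$, and the second otherwise. This yields
\begin{equation}\label{two}
|\beta_B\gamma_B|=O\Bigl(\frac{u(B)}{(1+u(B))^2}+|\beta_B|\,w(B)^{1/2}\Bigr).
\end{equation}

Each level has at most one block with $w(B)>w(I)/2$. As $|\beta_B\gamma_B|\leq2$, these blocks contribute at most $2\sum_jp^{j-k}=O(1)$ to $\Psi_k$. Consider the other blocks. If $w(I)=0$, the second term in \eqref{two} vanishes. Otherwise it is $O((w(B)/w(I))^{1/2})$ by \eqref{beta}. The average of $(w(B)/w(I))^{1/2}$ over level $j$ is at most $p^{(j-k)/2}$, so the second term contributes $O(1)$ in total.

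It remains to sum the first term in \eqref{two}. The function $\phi(x)=x/(1+x)$ is increasing and concave for $x\geq0$, and
$$\phi(x)-\phi(x/p)\geq\phi(x)-\phi(x/2)\geq\frac{x}{2(1+x)^2}.$$
Let $\phi_j\in[0,1]$ be the average of $\phi(u(B))$ over level $j$. A block $B$ of level $j\geq1$ is the disjoint union of $p$ blocks $B'$ of level $j-1$, and by concavity the average of $\phi(u(B'))$ over these is at most $\phi(u(B)/p)$. Hence the average of $u(B)/(1+u(B))^2$ over level $j$ is at most $2(\phi_j-\phi_{j-1})$. The sum over $j\geq1$ is at most $2$, and level $0$ contributes at most $1$.
\end{proof}

The last lemma replaces the functions by structured ones, one at a time. It uses a standard device from additive combinatorics, in which the Cauchy--Schwarz inequality trades a function for a dual function (compare \cite{pp}).

\begin{lem}\label{replace}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $k\geq8/\varepsilon^2$, let $f_1,\dots,f_e$ be bounded with $|\Psi_k(f_1,\dots,f_e)|\geq\varepsilon k$, and let $1\leq t\leq e$. Then there are $j<k$ and bounded functions $f_1',\dots,f_e'$ on $Y^{p^j}$ with
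$$|\Psi_j(f_1',\dots,f_e')|\geq\delta k,$$
such that $f_t'$ is structured and every other $f_s'$ is obtained from $f_s$ by fixing the coordinates outside a block of level $j$.
\end{lem}

\begin{proof}
To simplify the notation, let $t=1$. For each block $B$ there is a function $D_B$ on $Y^n$ such that $\Theta_B(f,f_2,\dots,f_e)=\E(fD_B)$ for all $f$. It is the difference of two conditional expectations of $f_2(y_2)\cdots f_e(y_e)$ given $y_1$, so $|D_B|\leq2$. For a block $C$ of level $j$, put
$$F_C=\sum_{l=0}^{j-1}\ p^{l-j}\!\!\sum_{\substack{B\subseteq C\\ B\text{ of level }l}}D_B.$$
Then $|F_C|\leq2k$.

Choose $i\in I$ uniformly at random, and let $B_j$ be the block of level $j$ that contains $i$. Then $\Psi_k(f_1,\dots,f_e)$ is the mean over $i$ of $\E\bigl(f_1\sum_{j<k}D_{B_j}\bigr)$. By the Cauchy--Schwarz inequality, the mean of $\|\sum_{j<k}D_{B_j}\|^2$ is at least $\varepsilon^2k^2$. Given $B_j=C$, the mean of $\sum_{l<j}D_{B_l}$ is $F_C$. Expanding the square, we obtain
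$$\varepsilon^2k^2\leq4k+2k\max_C|\langle D_C,F_C\rangle|,$$
where $C$ runs over the blocks of level less than $k$. So some block $C$, of level $j$ say, satisfies $|\langle D_C,F_C\rangle|\geq\varepsilon^2k/4$. For the bounded function $F=F_C/(2k)$ this says that
$$|\Theta_C(\overline F,f_2,\dots,f_e)|\geq\varepsilon^2/8.$$

The form $\Theta_C$ is an average over the values of the coordinates outside $C$. We fix these values so that the inequality persists, and we denote the resulting functions on $Y^C\cong Y^{p^j}$ by primes. For at least one of $\mu$ and $\mu'$, the functions $\overline{F'},f_2',\dots,f_e'$ satisfy \eqref{corr} with $\varepsilon^2/16$ in place of $\varepsilon$. By the inverse property there is a structured $S$ with $|\E(F'S)|\geq\delta$, where $\delta>0$ depends only on $\varepsilon$. By the definition of $F_C$, we have $\Psi_j(S,f_2',\dots,f_e')=2k\,\E(F'S)$, and the result follows.
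\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Suppose that the conclusion fails for some $\varepsilon$ and arbitrarily large $k$. In Lemma \ref{replace} we have $|\Psi_j|\geq\delta k\geq\delta j$, and also $j\geq\delta k/2$ because $|\Psi_j|\leq2j$. So, if $k$ is large, the lemma can be applied again with $(j,\delta)$ in place of $(k,\varepsilon)$. We apply it successively for $t=1,\dots,e$. A function that has become structured stays structured in the later steps. We arrive at structured functions $S_1,\dots,S_e$ and an integer $j$ with $|\Psi_j(S_1,\dots,S_e)|\geq\delta'k$, where $\delta'>0$ does not depend on $k$. For large $k$ this contradicts Lemma \ref{structured}.
\end{proof}

\section{The prime $2$}

In this section $p=2$. We regard $Y=\F_9$ as an affine plane over $\F_3$, and we put
$$R=\{(v-w,v,v+w)\mid v,w\in\F_9,\ w\neq0\}.$$
Thus $R$ consists of all orderings of the lines of this plane. Theorem C can be restated as follows.

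\begin{thm}\label{roth}
We have $\alpha_k(R)\to0$ as $k\to\infty$.
\end{thm}

\begin{proof}
Let $\mu$ be uniform on $R$ and let $\mu'$ be uniform on $R\cup\Delta$. Both are pairwise connected, so both have the inverse property by Corollary \ref{inverse}.

We check $(*)$. Suppose that $\Phi$ is constant on $R$ and on $\Delta$. Since $R$ is invariant under permutations of the entries, $\pi_s(y)\pi_t(y')=\pi_s(y')\pi_t(y)$ for all $s,t$ and all $y\neq y'$. After multiplying by constants, we may assume that the $\pi_t$ all equal one function $\pi$ with $\pi(0)=1$. Then $\Phi=1$ on $\Delta$. Let $a$ be the value of $\Phi$ on $R$. Three parallel lines show that $\prod_{y\in Y}\pi(y)=a^3$, while the four lines through $0$ show that the same product is $a^4$. So $a=1$, as required.

Let $A\subseteq Y^n$ have density at least $\varepsilon$, and let $f$ be its indicator function. We bound $\Lambda_B^{\mu'}(f,f,f)$ from below by the averaging argument of Varnavides \cite{var}. By \cite{mes} there is $d=d(\varepsilon)$ such that every subset of $\F_3^d$ of density at least $\varepsilon/2$ contains an affine line. Choose an affine map $\xi:\F_3^d\to Y^n$ uniformly among those whose linear part has image supported in $B$. The expected density of $\xi^{-1}(A)$ is at least $\varepsilon$. So, with probability at least $\varepsilon/2$, this density is at least $\varepsilon/2$ and $\xi^{-1}(A)$ contains a line. For fixed $v,w\in\F_3^d$ with $w\neq0$, the probability that $\xi$ maps $v-w$, $v$ and $v+w$ into $A$ is $\Lambda_B^{\mu'}(f,f,f)$. Therefore
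$$\Lambda_B^{\mu'}(f,f,f)\geq c:=\frac{\varepsilon}{2\cdot9^d}$$
for every block $B$. If $A$ contains no $R$-line, then $\Lambda_B^\mu(f,f,f)=0$ for every $B$, and so $\Psi_k(f,f,f)\leq-ck$. By Theorem \ref{compare}, this is impossible for large $k$.
\end{proof}

\begin{thm}\label{p2}
For every $\varepsilon>0$ there is a group $G$ with $0<\rho_2(G)<\varepsilon$ that has an elementary abelian normal $3$-subgroup of $2$-power index.
\end{thm}

\begin{proof}
Let $\Gamma$ be the semidihedral group of order $16$ that consists of the maps $v\mapsto av^{3^j}$ of $\F_9$, with $a\in\F_9^\times$ and $j\in\Z/2\Z$. We let such a map act on $M=\F_3$ through its determinant over $\F_3$, which is $(-1)^ja^4$. The group $H=(\F_9\oplus\F_3)\rtimes\Gamma$ acts by affine maps on $X=Y\times M$, and $\Gamma$ is a point stabilizer. Let $\psi:H\to\Z/2\Z$ be the homomorphism that records $j$. We check the hypotheses of Proposition \ref{wreath}.

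Multiplication by a generator of $\F_9^\times$ acts as $-1$ on $M$, so it has exactly one fixed point on $X$. This gives (a). For (b), it suffices to show that every $g\in\Gamma$ of the form $v\mapsto av^3$ fixes a non-zero vector of $X$. If $a=b^{-2}$ is a square, then $g$ fixes $b\in\F_9$. Otherwise $a^4=-1$ and $g$ acts trivially on $M$. For (c), let $s$ be the map $v\mapsto v^3$. Its fixed points are $(-1,0)$, $(0,0)$ and $(1,0)$. Multiplication by $w$, followed by translation by $(v,c)$, takes them to $(v-w,c)$, $(v,c)$ and $(v+w,c)$.

Now apply Proposition \ref{wreath} with $q=3$. The resulting group $G$ has the normal subgroup $\F_3\times(\F_9\oplus\F_3)^n$, with quotient $\Gamma\wr W$. By Theorem \ref{roth}, we have $0<\rho_2(G)<\varepsilon$ for large $k$.
\end{proof}

\section{The prime $3$}

In this section $p=3$ and $F=\F_{27}$. Note that $-1$ is not a square in $F$. Let $Y$ be the set of the $364$ pairs $[v]=\{v,-v\}$ with $0\neq v\in F^2$, and put
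$$R=\{([u],[v],[u+v],[u-v])\mid u,v\in F^2,\ \det(u,v)=1\}.$$
The group $\SL(2,F)$ is transitive on $Y$, and $R$ is the orbit of a tuple that lists the four points $[v]$ with $v\in\F_3^2$. Since $\SL(2,3)$ induces $A_4$ on these four points, $R$ is invariant under even permutations of the entries. Let $U$ be the group of the maps $u_b:(x,y)\mapsto(x+by,y)$ with $b\in F$.

\begin{lem}\label{rigid}
The following hold.
\begin{enumerate}[\rm(i)]
\item If $\sigma_1,\sigma_2,\sigma_3$ are maps from $Y$ to an abelian group and $\sum_{t=1}^3\sigma_t(y_t)$ is constant on $R$, then each $\sigma_t$ is constant.
\item If $\sigma:Y\to\F_2$ and $\sum_{t=1}^4\sigma(y_t)$ is constant on $R$, then $\sigma$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
In a counterexample to (i), we may subtract constants so that each $\sigma_t$ takes the value $0$. The values then generate a non-zero finitely generated abelian group, which maps onto $\F_\ell$ for some prime $\ell$. So we may assume in (i) that the values lie in $\F_\ell$. In (ii) we put $\ell=2$. In each case the solutions form an $\F_\ell\SL(2,F)$-module $\mathcal V$ that contains the constant solutions.

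We will use the following remark twice. If a function from an affine or projective plane of order $3$ to $\F_2$ has the same sum on every line, then it is constant. Indeed, adding the sums over the four lines through a point shows that its value at that point equals the sum of all its values.

\smallskip
\emph{Step 1. Every $U$-invariant solution is constant.}
For $y\neq0$, the value of a $U$-invariant function at $[x,y]$ depends only on $\pm y$. Denote it by $g_t(y)$ in (i) and by $g(y)$ in (ii). Every pair $(y,y')\neq(0,0)$ is the pair of second coordinates of some $u,v$ with $\det(u,v)=1$.

In (i), comparing the pairs $(y,y')$ and $(y,-y')$ gives $g_3(y+y')=g_3(y-y')$ whenever $y$ and $y'$ are linearly independent over $\F_3$. Every linearly independent pair has the form $(y+y',y-y')$, so $g_3$ is constant. Cyclic shifts of a solution are solutions, so $g_1$ and $g_2$ are constant too. Taking $u=(x,0)$ and $v=(0,x^{-1})$, we now get $\sigma_1[x,0]=g_1$. Hence $\sigma_1$ is constant, and by symmetry so are $\sigma_2$ and $\sigma_3$.

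In (ii), $g$ is a function on the projective plane $F^\times/\{\pm1\}$ with the same sum on every line, so it is constant. The same choice of $u$ and $v$ shows that $\sigma[x,0]=g$.

\smallskip
\emph{Step 2. Every solution that factors through the projective line is constant.}
Identify the projective line with $F\cup\{\infty\}$ by $[x,y]\mapsto x/y$. For $a\in F^\times$ and $b\in F$, the vectors $u=(a,0)$ and $v=(b/a,1/a)$ give the tuple $(\infty,b,b+a^2,b-a^2)$.

In (i), it follows that the restriction of $\sigma_3$ to $F$ is invariant under translation by any difference of two non-zero squares. There are at least $13$ such differences, so they generate the additive group of $F$, and $\sigma_3$ is constant on $F$. In (ii), $\sigma$ has the same sum on all affine $\F_3$-lines in $F$. So it is constant on every affine plane in $F$, and hence on $F$. We can apply this to all translates of the solution under $\SL(2,F)$. Thus $\sigma_3$, respectively $\sigma$, is constant on the complement of every point of the projective line, and so it is constant. In (i), the same holds for $\sigma_1$ and $\sigma_2$ by symmetry.

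\smallskip
\emph{Step 3. Conclusion.}
Suppose first that $\ell\neq3$. Averaging a solution over $U$ does not change its values at the points $[x,0]$. By Step 1, these values do not depend on $x$. Applying this to all translates, we see that every solution factors through the projective line, and Step 2 finishes the proof.

Now let $\ell=3$, and suppose that there is a non-constant solution. The $3$-group $U$ fixes a non-zero vector in the quotient of $\mathcal V$ by the constants. So there is a non-constant solution that each element of $U$ changes only by constants. Evaluating at the $U$-fixed point $[1,0]$ shows that these constants are zero. This contradicts Step 1.
\end{proof}

\begin{thm}\label{lines3}
We have $\alpha_k(R)\to0$ as $k\to\infty$.
\end{thm}

\begin{proof}
Let $\mu$ be uniform on $R$ and let $\mu'$ be uniform on $Y^4$. By Lemma \ref{rigid}(i) and the $A_4$-symmetry, no three-factor marginal of $\mu$ has an abelian embedding. This also shows that $\mu$ is pairwise connected, since a proper connected component of a two-factor marginal would give an embedding into $\Z$ by means of indicator functions. By Corollary \ref{inverse}, $\mu$ has the inverse property.

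To check $(*)$, suppose that $\Phi$ is constant on $R$ and on $\Delta$. Comparing its values at $(y_1,y_2,y_3,y_4)\in R$ and at $(y_2,y_3,y_1,y_4)$, we get
$$\frac{\pi_1}{\pi_3}(y_1)\,\frac{\pi_2}{\pi_1}(y_2)\,\frac{\pi_3}{\pi_2}(y_3)=1.$$
By Lemma \ref{rigid}(i), the functions $\pi_1,\pi_2,\pi_3$ are proportional, and by symmetry so are all four. We may assume that they equal one function $\pi$ which takes the value $1$. Then $\pi^4=1$, because $\Phi$ is constant on $\Delta$. Applying Lemma \ref{rigid}(ii) first to $\pi^2$ and then to $\pi$, we obtain $\pi=1$. So $(*)$ holds.

If $f$ is the indicator function of a set of density at least $\varepsilon$, then $\Lambda_B^{\mu'}(f,f,f,f)=\E\bigl((\E_Bf)^4\bigr)\geq\varepsilon^4$ for every block $B$. If the set contains no $R$-line, then $\Psi_k(f,f,f,f)\leq-\varepsilon^4k$. By Theorem \ref{compare}, this is impossible for large $k$.
\end{proof}

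Let $\varphi$ be the map $(x,y)\mapsto(x^3,y^3)$, and let $\Gamma=\PSL(2,F)\rtimes\langle\varphi\rangle$. This group acts on $Y$, and the stabilizer of $[1,0]$ is the Sylow $3$-subgroup $U\langle\varphi\rangle$. Since $-1$ is not a square, the fixed points of $\varphi$ are the four points $[v]$ with $v\in\F_3^2$.

\begin{lem}\label{nine}
Some element of $\Gamma$ has exactly one fixed point on $Y$. Every such element has order $9$ and has a cycle of length $9$ on $Y$.
\end{lem}

\begin{proof}
It suffices to consider elements of $U\langle\varphi\rangle$. Those in $U$ fix the $13$ points $[x,0]$. Let $g=u_b\varphi^{\pm1}$, and let $\Tr$ be the trace from $F$ to $\F_3$. If $\Tr(b)=0$, then $g$ is $U$-conjugate to $\varphi^{\pm1}$ by the additive form of Hilbert's Theorem 90, so it has four fixed points. If $\Tr(b)\neq0$, then $g^3=u_{\Tr(b)}$ has order $3$ and fixes only the points $[x,0]$. Among these, $g$ fixes only $[1,0]$. All points $[x,y]$ with $y\neq0$ lie in cycles of length $9$.
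\end{proof}

\begin{thm}\label{p3}
For every $\varepsilon>0$ there is a group $G$, with the structure described in Theorem A for $p=3$, such that $0<\rho_3(G)<\varepsilon$.
\end{thm}

\begin{proof}
Let $q=109=4\cdot27+1$, let $\zeta\in\F_q^\times$ have order $27$, and put $\omega=\zeta^9$. Let $\F_q^Y$ be the permutation module of $\Gamma$, and let $M=\F_q^Y\oplus\F_q\oplus\F_q$. We let $(g,i,j)\in\Gamma\times\Z/27\Z\times\Z/3\Z$ act on the three summands as $\zeta^ig$, $\omega^{i+j}$ and $\omega^{i-j}$. The group
$$H=M\rtimes(\Gamma\times\Z/27\Z\times\Z/3\Z)$$
acts transitively on $X=Y\times M$, through $\Gamma$ on $Y$ and by affine maps on $M$. The stabilizer of $([1,0],0)$ is the Sylow $3$-subgroup $U\langle\varphi\rangle\times\Z/27\Z\times\Z/3\Z$. Let $\psi$ be the homomorphism that records $j$. We check the hypotheses of Proposition \ref{wreath}.

Let $g\in\Gamma$ have exactly one fixed point. By Lemma \ref{nine}, its eigenvalues on $\F_q^Y$ are precisely the ninth roots of unity. Hence $z=(g,1,0)$ fixes no non-zero vector of $M$, and (a) holds.

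For (b), suppose that an element outside $\ker\psi$ has exactly one fixed point. After conjugation it has the form $(g,i,j)$ with $j\neq0$. Then $g$ has exactly one fixed point on $Y$, and $(g,i,j)$ fixes no non-zero vector of $M$. In particular, neither $i+j$ nor $i-j$ is divisible by $3$, which forces $3\mid i$. But then $\zeta^{-i}$ is a ninth root of unity, so $\zeta^ig$ fixes a non-zero vector of $\F_q^Y$. This is a contradiction.

For (c), take $s=(\varphi,3,1)$. Since $\zeta^3$ has order $9$ and $\varphi$ has order $3$, and since $3\pm1$ is prime to $3$, the element $s$ fixes no non-zero vector of $M$. So its fixed points are the four points $([v],0)$ with $v\in\F_3^2$. The elements $h$ required in (c) exist in $M\rtimes\PSL(2,F)$, by the description of $R$ as an orbit.

Proposition \ref{wreath} and Theorem \ref{lines3} now give $0<\rho_3(G)<\varepsilon$ for large $k$. The subgroups $V=\F_q\times M^n$ and $N=V\rtimes\PSL(2,F)^n$ have the required properties.
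\end{proof}

\begin{proof}[Proof of Theorem A]
Choose $l\geq1$ with $2^l\geq\lambda$. Using Theorem \ref{p2} or Theorem \ref{p3}, choose groups $G_1,\dots,G_l$ one after another so that
$$0<\rho_p(G_i)<\frac{\varepsilon}{l\,|G_1|\cdots|G_{i-1}|}.$$
By Lemma \ref{product}, the group $G=G_1\times\dots\times G_l$ satisfies $\rho_p(G)<\varepsilon$. Every $p$-element of $G_i$ lies in at least two Sylow $p$-subgroups, so every $p$-element of $G$ lies in at least $2^l$. The structure described in the theorem is preserved by direct products.
\end{proof}

\section{Groups with bounded composition factors}

We now turn to Theorem B. Call a coloring of $\Syl_p(G)$ \emph{proper} if no set $\Syl_p(G,x)$ with more than one element is monochromatic. Let $\kappa(G)$ be the least number of colors in a proper coloring. If $G$ has a redundant Sylow $p$-subgroup, then every color class is removable, and so
\begin{equation}\label{color}
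\rho_p(G)\geq1/\kappa(G).
\end{equation}
The advantage of $\kappa$ is that it behaves well in extensions.

\begin{lem}\label{ext}
Let $N\trianglelefteq G$ and let $P\in\Syl_p(G)$.
\begin{enumerate}[\rm(i)]
\item We have $\kappa(G)\leq\kappa(G/N)\,\kappa(NP)$.
\item Suppose that $G=NP$ and that $N=N_1\times\dots\times N_l$ with every $N_j\trianglelefteq G$. Put $G_j=G/\prod_{i\neq j}N_i$. Then $\kappa(G)\leq\max_j\kappa(G_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The fibers of the map $Q\mapsto QN/N$ on $\Syl_p(G)$ are the sets $\Syl_p(NQ)$, and $NQ$ is conjugate to $NP$. Choose optimal proper colorings of $\Syl_p(G/N)$ and of each fiber, and give $Q$ the resulting pair of colors. The set $\Syl_p(G,x)$ maps onto $\Syl_p(G/N,xN)$. If the latter has more than one element, then the first color is not constant on $\Syl_p(G,x)$. Otherwise $\Syl_p(G,x)=\Syl_p(NQ,x)$ for some $Q$, and we use the second color.

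(ii) Send $Q\in\Syl_p(G)$ to the tuple of its images $Q_j\in\Syl_p(G_j)$. This map is surjective, because $N_j$ is transitive on $\Syl_p(G_j)$ and acts trivially on $\Syl_p(G_i)$ for $i\neq j$. Since $G$ embeds in $\prod_jG_j$, the intersection of the preimages of the $Q_j$ is a $p$-group, so it equals $Q$. Hence the map is a bijection, and it takes $\Syl_p(G,x)$ to $\prod_j\Syl_p(G_j,x_j)$, where $x_j$ is the image of $x$. Let $c=\max_j\kappa(G_j)$. Color each $\Syl_p(G_j)$ properly by elements of $\Z/c\Z$, and give $Q$ the sum of the colors of the $Q_j$. This coloring is proper.
\end{proof}

\begin{lem}\label{abelian}
Let $p$ be odd. Let $N$ be a minimal normal $q$-subgroup of $G$, where $q\neq p$ is a prime, and suppose that $G/N$ is a $p$-group. Then $\kappa(G)\leq q$.
\end{lem}

\begin{proof}
Let $P\in\Syl_p(G)$ and write $N$ additively. We may assume that $P$ is not normal, so that $C_N(P)=0$. Then $v\mapsto vPv^{-1}$ identifies $N$ with $\Syl_p(G)$. The sets $\Syl_p(G,y)$ with $y\in G_p$ become the cosets of the subgroups $C_N(x)$ with $x\in P$.

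The irreducible $\F_qP$-module $N$ is induced from a primitive module. So $N=V_1\oplus\dots\oplus V_n$, where $P$ permutes the $V_i$ and the stabilizer of $V_i$ acts irreducibly and primitively on it. By Clifford's theorem, the group induced on $V_i$ has only cyclic abelian normal subgroups. As $p$ is odd, this group is cyclic \cite[Theorem 5.4.10]{gor}. Hence an element of $P$ that stabilizes $V_i$ and fixes a non-zero vector of $V_i$ acts trivially on $V_i$.

Color $v\in N$ by the number of its non-zero components, modulo $q$. Suppose that $x\in P$ fixes a vector whose $i$-th component is non-zero, and let $B$ be the $\langle x\rangle$-orbit of $i$. Then $x^{|B|}$ acts trivially on $V_i$. Therefore
$$L=\{w+xw+\dots+x^{|B|-1}w\mid w\in V_i\}$$
is a subgroup of $C_N(x)$. It projects bijectively onto $V_j$ for $j\in B$, and trivially to the other summands. The sum of the colors over any coset of $L$ is thus $|B|(|L|-1)\equiv-|B|\not\equiv0\pmod q$. On a monochromatic coset this sum would be $0$. So no coset of $C_N(x)$ is monochromatic.
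\end{proof}

This argument breaks down for $p=2$ at the semidihedral group used in Section 4. For non-abelian minimal normal subgroups we need the following part of \cite[Theorem 1.1]{gmn}.

\begin{thm}[Guralnick, Malle and Navarro]\label{self}
Let $p$ be an odd prime and let $A$ be a finite group with a self-normalizing Sylow $p$-subgroup. If $p=3$, assume that $A$ has no composition factor $\PSL(2,3^{3^a})$ with $a\geq1$. Then $A$ is solvable.
\end{thm}

\begin{lem}\label{nonabelian}
Let $p$ be odd. Let $N=S_1\times\dots\times S_n$ be a minimal normal subgroup of $G$, where each $S_i$ is isomorphic to a non-abelian simple group $S$, and suppose that $G/N$ is a $p$-group. If $p=3$, assume that $S$ is not $\PSL(2,3^{3^a})$ with $a\geq1$. Then $\kappa(G)\leq|S|^2$.
\end{lem}

\begin{proof}
We construct two colorings, each with at most $|S|$ colors. The first deals with the $p$-elements that permute the $S_i$ transitively, and the second with all other $p$-elements. Their combination is then proper.

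Let $A=N_G(S_1)/C_G(S_1)$, and regard $S_1$ as a subgroup of $A$. Then $A/S_1$ is a $p$-group, so $\nu_p(A)\leq|S|$. For $Q\in\Syl_p(G)$ we have $N_G(S_1)=NN_Q(S_1)$, and the image $Q^*$ of $N_Q(S_1)$ in $A$ is a Sylow $p$-subgroup of $A$. The first color of $Q$ is $Q^*$.

Let $x\in Q$ be transitive on the factors. Let $L$ be the set of $g\in G$ such that, whenever an element $x^igx^j$ normalizes $S_1$, its image in $A$ lies in $Q^*$. The set $L$ is closed under multiplication. Indeed, if $x^ighx^j$ normalizes $S_1$, then by transitivity it can be written as $(x^igx^l)(x^{-l}hx^j)$ with both factors normalizing $S_1$. So $L$ is a subgroup. If $g\in L\cap N$, then the first component of every $x^igx^{-i}$ is a $p$-element, and hence so is $g$. Thus $L$ is a $p$-group. It contains every member of $\Syl_p(G,x)$ with first color $Q^*$, so $Q$ is the only such member. Therefore the first coloring is injective on $\Syl_p(G,x)$.

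We define the second coloring separately for each $D\in\Syl_p(N)$, on the Sylow $p$-subgroups of $G$ that meet $N$ in $D$. Fix one of these, say $Q$. It acts on the $p'$-group
$$K=N_N(D)/D=K_1\times\dots\times K_n,\qquad K_i=N_{S_i}(D\cap S_i)/(D\cap S_i).$$
The subgroups to be colored are the Sylow $p$-subgroups of $N_G(D)=N_N(D)Q$. They are the conjugates $gQg^{-1}$ with $g\in K$, and they correspond bijectively to the cosets $gC_K(Q)$.

Put $Z=C_{K_1}(N_Q(S_1))$. Since $A=S_1Q^*$ and $Q^*\cap S_1=D\cap S_1$, we have $Z\cong N_A(Q^*)/Q^*$. So $Z\neq1$ by Theorem \ref{self}. All elements of $Q$ that take $S_1$ to $S_i$ induce the same embedding of $Z$ in $K_i$. In this way we obtain a subgroup $Z^n\leq K$ on which $Q$ acts by permuting the coordinates, and $C_K(Q)$ is its diagonal subgroup. Choose a representative $g_0$ for each left coset of $Z^n$ in $K$. Give the coset $g_0(z_1,\dots,z_n)C_K(Q)$ the color
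$$|\{i\mid z_i=z_1\}|\pmod{|Z|}.$$
This is well defined, because $C_K(Q)$ is the diagonal.

Let $y$ be a $p$-element that is not transitive on the factors. For a suitable $D$ we have $y=gxg^{-1}$ with $g\in N_N(D)$ and $x\in Q$. Let $B$ be an orbit of $\langle x\rangle$ on $\{1,\dots,n\}$ that does not contain $1$. For $z\in Z$, let $z_B\in Z^n$ have entry $z$ on $B$ and entry $1$ elsewhere. Then $z_B\in C_K(x)$, so $y$ lies in the Sylow subgroup that corresponds to $gz_BC_K(Q)$. As $z$ runs over $Z$, each coordinate in $B$ agrees with the first coordinate exactly once, while the coordinates outside $B$ do not change. So the $|Z|$ colors add up to $|B|$ modulo $|Z|$. This is non-zero, because $|B|$ is a power of $p$ and $Z$ is a non-trivial $p'$-group. Hence these colors are not all equal.
\end{proof}

\begin{proof}[Proof of Theorem B]
By \eqref{color}, it is enough to show that $\kappa(G)\leq m^{2r}$. We apply Lemma \ref{ext}(i) along the given series. A $p$-group has $\kappa=1$, so it remains to prove that $\kappa(G)\leq m^2$ when $G/N$ is a $p$-group and $N$ is a direct product of simple groups of order at most $m$, none of which is excluded in the statement. By Maschke's theorem, such an $N$ is the direct product of $O_p(N)$ and of some minimal normal subgroups of $G$ that are not $p$-groups. The bound now follows from Lemma \ref{ext}(ii) and Lemmas \ref{abelian} and \ref{nonabelian}.
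\end{proof}

\section{Further remarks and questions}

The Sylow subgroups in Theorem A are very large. A standard deletion argument shows that their order must be unbounded.

\begin{prop}
If $P$ is a redundant Sylow $p$-subgroup of $G$, then
$$\rho_p(G)\geq\frac{p}{p+1}\,|P|^{-1/p}.$$
\end{prop}

\begin{proof}
As observed in \cite{sam}, every set $\Syl_p(G,x)$ has at least $p+1$ elements. Each Sylow subgroup belongs to at most $|P|$ of these sets, so there are at most $|P|\nu_p(G)/(p+1)$ of them. Select each Sylow subgroup independently with probability $t=|P|^{-1/p}$. Then discard one member of every set $\Syl_p(G,x)$ that was selected entirely. What remains is removable. Since $t^{p+1}|P|=t$, its expected size is at least $t\nu_p(G)-t\nu_p(G)/(p+1)$.
\end{proof}

Theorem A answers the question of \cite{mmm} as it was posed, but one can still ask it for each larger prime separately.

\begin{que}
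Let $p\geq5$. Are the non-zero values of $\rho_p(G)$ bounded away from zero?
\end{que}

By Theorem B, a sequence of counterexamples would need composition factors of unbounded order or an unbounded number of layers. In particular, it cannot be obtained from a fixed group $H$ by Proposition \ref{wreath}.

Finally, all our examples have large abelian normal subgroups. Infinite families of simple groups with a redundant Sylow $2$-subgroup were found in \cite{mmm}, and our methods do not decide how many Sylow subgroups they need.

\begin{que}
Is there $c<1$ such that $G_p$ can be covered by at most $c\nu_p(G)$ Sylow $p$-subgroups whenever $G$ is simple and has a redundant Sylow $p$-subgroup?
\end{que}

\begin{thebibliography}{99}

\bibitem{csp6}
A. Bhangale, S. Khot, Y. P. Liu, D. Minzer, On approximability of satisfiable $k$-CSPs: VI. \emph{Electron. Colloq. Comput. Complex.}, Report TR24-191 (2024), arXiv:2411.15133.

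\bibitem{csp7}
A. Bhangale, S. Khot, Y. P. Liu, D. Minzer, On approximability of satisfiable $k$-CSPs: VII. \emph{Electron. Colloq. Comput. Complex.}, Report TR24-192 (2024), arXiv:2411.15136.

\bibitem{bkm}
A. Bhangale, S. Khot, D. Minzer, Effective bounds for restricted $3$-arithmetic progressions in $\F_p^n$, arXiv:2308.06600.

\bibitem{gor}
D. Gorenstein, \textit{Finite Groups}. Second edition, Chelsea, New York, 1980.

\bibitem{gmn}
R. M. Guralnick, G. Malle, G. Navarro, Self-normalizing Sylow subgroups. \emph{Proc. Amer. Math. Soc.} \textbf{132} (2004), 973--979.

\bibitem{mmm}
A. Mar\'oti, J. Mart\'{\i}nez, A. Moret\'o, Covering the set of $p$-elements in finite groups by Sylow $p$-subgroups. \emph{J. Algebra} \textbf{638} (2024), 840--861. Corrected version: arXiv:2506.20029.

\bibitem{mes}
R. Meshulam, On subsets of finite abelian groups with no $3$-term arithmetic progressions. \emph{J. Combin. Theory Ser. A} \textbf{71} (1995), 168--172.

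\bibitem{mor}
A. Moret\'o, The main problem of block theory: picky elements and subnormalizers, arXiv:2604.24565.

\bibitem{od}
R. O'Donnell, \textit{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{pp}
S. Peluse, S. Prendiville, Quantitative bounds in the nonlinear Roth theorem, arXiv:1903.02592.

\bibitem{sam}
B. Sambale, On redundant Sylow subgroups, arXiv:2311.06931.

\bibitem{var}
P. Varnavides, On certain sets of positive density. \emph{J. London Math. Soc.} \textbf{34} (1959), 358--360.

\end{thebibliography}

\end{document}
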